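\documentclass[12pt,oneside]{amsart}

\usepackage{amssymb,amsmath}
\usepackage[bookmarks=false]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\numberwithin{equation}{section}
\newcommand{\T}{{\mathcal T}}
\newcommand{\B}{{\mathcal B}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\CH}{{\mathbb{CH}}}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\Sym}{Sym}

\title[Teichm\"uller spaces and symmetric domains]
{A short proof that Teichm\"uller spaces and bounded symmetric domains
do not mix}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  We give a short proof of Antonakoudis's theorem that a Teichm\"uller
  space and a bounded symmetric domain, both of dimension at least two,
  admit no holomorphic Kobayashi-isometric immersion in either direction.
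\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

This paper compares the Kobayashi metric of a Teichm\"uller space
$\T_{g,n}$ with that of a bounded symmetric domain $\B\subset\C^N$. Its
purpose is to give a simple proof of the following result of
Antonakoudis~\cite{Ant}.

\begin{thm}\label{thm:main}
  Suppose that $\B$ and $\T_{g,n}$ both have complex dimension at least
  two. Then no holomorphic map
  \[
    f:\B\longrightarrow\T_{g,n}\qquad\text{or}\qquad
    f:\T_{g,n}\longrightarrow\B
  \]
  preserves the Kobayashi norms of all tangent vectors.
\end{thm}

For maps from the ball $\CH^N$, the proof is a counting argument. Every
Teichm\"uller disk has a radius along which some simple closed curve is
pinched, and a given curve can be pinched at only one point of the
sphere $\partial\CH^N$. But there are uncountably many disks through the
origin, with disjoint boundaries, and only countably many curves.

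All the other cases are decided by convexity in a single tangent space.
Here holomorphy plays no role, and we obtain a stronger statement.

\begin{thm}\label{thm:linear}
  Let $X\in\T_{g,n}$ and $p\in\B$, where $\dim_\C\T_{g,n}\geq2$.
  \begin{enumerate}
  \item No real-linear map $T_X\T_{g,n}\to T_p\B$ preserves the
    Kobayashi norms.
  \item If $\B$ has rank at least two, no real-linear map
    $T_p\B\to T_X\T_{g,n}$ preserves the Kobayashi norms.
  \end{enumerate}
\end{thm}

\subsection*{Questions}
Antonakoudis asks in~\cite{Ant} whether the norm on $T_X\T_{g,n}$ can be
Hermitian on a complex two-dimensional subspace. A negative answer would
reduce the case of the ball to a single tangent space as well. Our
argument for the ball is global and does not decide this question.

\subsection*{Notes and References}
The proof in~\cite{Ant} treats the ball by computing intersection
numbers of measured foliations. It relies on the Hubbard--Masur theorem,
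the density of uniquely ergodic directions, Masur's theorem on
asymptotic rays, and the continuity of the intersection pairing. Domains
of higher rank are treated by Sullivan's rigidity theorem, and maps into
$\B$ by Puiseux series and two theorems of Rees on the regularity of the
Teichm\"uller distance. None of these tools is used here. Beyond
textbook material we need two results: the lifting theorem of Earle, Kra
and Krushkal~\cite{EKK}, which is the form of S\l odkowski's
theorem~\cite{Slo} also underlying~\cite{Ant}, and Masur's theorem that
a flat surface contains a cylinder~\cite{Mas}.

From~\cite{Ant} we keep the division into cases, the description of $\B$
by an operator norm, and the idea of studying extremal length along the
geodesic that joins the endpoints of two rays. Cylinders were used to
study totally geodesic submanifolds of $\T_{g,n}$ by Wright~\cite{Wri},
through the theory of $\mathrm{GL}_2(\R)$-orbit closures; see~\cite{Jia}
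for a recent classification in dimension at least three. The idea of
examining the norm at differentials with exceptional zeros or poles is
due to Royden~\cite{Roy} and Earle--Kra~\cite{EK}.
Proposition~\ref{prop:flat} is a crude, dual form of their estimates.
Proposition~\ref{prop:curved} is an elementary relative of the error
bounds known for linear matrix inequalities~\cite{Stu}.

The statement about maps $\T_{g,n}\to\B$ can also be deduced from the
much deeper fact that the Carath\'eodory and Kobayashi metrics of
$\T_{g,n}$ differ~\cite{Mar},~\cite{LM}.

\section{Preliminaries}\label{sec:prelim}

We write $\CH^N$ for the unit ball of $\C^N$ with its Kobayashi metric,
normalized to be $|dz|/(1-|z|^2)$ when $N=1$. On $\T_{g,n}$ the
Kobayashi metric is the Teichm\"uller metric~\cite{Roy}; we denote its
distance function by $d$. See~\cite{GL} for background.

\subsection*{The Teichm\"uller norm}
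For $X\in\T_{g,n}$, let $Q(X)$ be the space of holomorphic quadratic
differentials on $X$ with at most simple poles at the punctures. It has
dimension $3g-3+n$ and norm $\|q\|_1=\int_X|q|$; its unit sphere is
$Q_1(X)$. The tangent space $T_X\T_{g,n}$ is the dual normed space. A
bounded Beltrami differential $\mu$ defines a tangent vector $[\mu]$ by
$\langle q,[\mu]\rangle=\int_Xq\mu$. By the Hahn--Banach theorem, the
closed unit ball consists of the vectors $[\mu]$ with
$\|\mu\|_\infty\leq1$.

For $q\in Q_1(X)$ put $\mu_q=\bar q/|q|$ and $v_q=[\mu_q]$. The equality
case of the triangle inequality gives
\begin{equation}\label{eq:equality}
  \|\mu\|_\infty\leq1\ \text{ and }\ \Re\int_Xq\mu=1
  \quad\Longrightarrow\quad\mu=\mu_q .
\end{equation}
We recall why the unit ball is strictly convex and has no corners.

\begin{lem}\label{lem:convex}
  Let $q\in Q_1(X)$.
  \begin{enumerate}
  \item[(a)] The only vector $v$ with $\|v\|\leq1$ and
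    $\Re\langle q,v\rangle=1$ is $v_q$.
  \item[(b)] The only real-linear functional $T_X\T_{g,n}\to\R$ of norm
    at most one that equals $1$ at $v_q$ is $\Re\langle q,\cdot\rangle$.
  \end{enumerate}
  Moreover, the unit sphere of $T_X\T_{g,n}$ contains no line segment.
\end{lem}

\begin{proof}
  Part (a) follows from \eqref{eq:equality}. A functional as in (b) is
  $\Re\langle\phi,\cdot\rangle$ for some $\phi\in Q_1(X)$, and
  $\mu_\phi=\mu_q$ by \eqref{eq:equality}. The meromorphic function
  $\phi/q$ is then positive almost everywhere, hence constant, so
  $\phi=q$. Finally, given a segment in the unit sphere, choose
  $q\in Q_1(X)$ with $\Re\langle q,\cdot\rangle=1$ at its midpoint. The
  same then holds at both endpoints, which coincide by (a).
\end{proof}

\subsection*{Teichm\"uller disks}
The \emph{Teichm\"uller disk} of $q\in Q_1(X)$ is the map
$\CH^1\to\T_{g,n}$ sending $z$ to the complex structure with Beltrami
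coefficient $z\mu_q$. Setting $z=\tanh t$ gives the \emph{Teichm\"uller
geodesic} $(X_t)_{t\in\R}$ of $q$. In flat coordinates, where
$q=(dx+i\,dy)^2$, the surface $X_t$ carries the conformal metric of area
one
\begin{equation}\label{eq:metric}
  \rho_t^2=e^{2t}dx^2+e^{-2t}dy^2 .
\end{equation}
The radii of the disk are the rays $t\geq0$ of the differentials
$e^{i\theta}q$.

\begin{thm}[Earle--Kra--Krushkal \cite{EKK}]\label{thm:ekk}
  A holomorphic map $F:\CH^1\to\T_{g,n}$ with $F(0)=X$ and
  $\|F'(0)\|=1$ is the Teichm\"uller disk of some $q\in Q_1(X)$.
\end{thm}

Indeed, the lifting theorem of~\cite{EKK} represents $F$ by a
holomorphic family $\mu(z)$ of Beltrami differentials on $X$, with
$\|\mu(z)\|_\infty<1$ and $\mu(0)=0$. Choose $q\in Q_1(X)$ with
$\langle q,F'(0)\rangle=1$. The Schwarz lemma gives
$\|\mu(z)\|_\infty\leq|z|$ and $\int_Xq\mu(z)=z$, so $\mu(z)=z\mu_q$ by
\eqref{eq:equality}.

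\subsection*{Curves and cylinders}
A \emph{curve} will mean an isotopy class of simple closed curves on the
marking surface that bound neither a disk nor a once-punctured disk.
There are countably many curves. The horizontal and vertical foliations
of any $q\in Q_1(X)$ jointly fill the surface (see~\cite{GM}). That is,
for every curve $\alpha$,
\begin{equation}\label{eq:fill}
  \inf_{\gamma\in\alpha}\int_\gamma|dx|
  +\inf_{\gamma\in\alpha}\int_\gamma|dy|>0 .
\end{equation}

A \emph{vertical cylinder} of $q$ is an embedded Euclidean cylinder in
$X$, free of zeros of $q$ and swept out by closed vertical lines. Its
core is a curve in the above sense: by Gauss--Bonnet, a disk bounded by
a closed vertical line must contain at least two poles.

\begin{thm}[Masur \cite{Mas}]\label{thm:masur}
  For every $q\in Q_1(X)$ there is a $\theta\in\R$ such that
  $e^{i\theta}q$ has a vertical cylinder.
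\end{thm}

See~\cite{Vor} for an elementary proof. The theorem is often stated for
holomorphic $1$-forms on closed surfaces. To obtain the version above,
apply that statement to $\sqrt q$ on the branched cover, of degree at
most two, where it is a holomorphic $1$-form. Choose a closed leaf of
the resulting cylinder that misses the finitely many points over the
zeros and punctures. Its image in $X$ is a closed nonsingular leaf, and
the nearby leaves form a cylinder.

\subsection*{Extremal length}
The extremal length of a curve $\alpha$ on $X$ is
\[
  \lambda(\alpha,X)=\sup_\rho
  \frac{\ell_\rho(\alpha)^2}{\operatorname{area}(\rho)},
\]
where $\rho$ ranges over conformal metrics of finite positive area and
$\ell_\rho(\alpha)$ is the infimum of the $\rho$-lengths of
representatives of $\alpha$. We use two basic properties~\cite{Ahl}.
First, if $X$ contains a conformally embedded Euclidean cylinder with
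core $\alpha$, circumference $c$ and width $w$, then
$\lambda(\alpha,X)\leq c/w$. Second, a $K$-quasiconformal map changes
extremal length by a factor of at most $K$, so
\begin{equation}\label{eq:qc}
  \lambda(\alpha,Y)\leq e^{2d(X,Y)}\lambda(\alpha,X).
\end{equation}

\section{Cylinders and extremal length}\label{sec:balls}

In this section we treat maps from domains of rank one.

\begin{thm}\label{thm:balls}
  For $N\geq2$, no holomorphic map $f:\CH^N\to\T_{g,n}$ preserves the
  Kobayashi norms of all tangent vectors.
\end{thm}

\subsection*{Outline of the proof}
The core of a vertical cylinder stays short along a Teichm\"uller ray.
If one curve stayed short along two radii of the ball, it would stay
short along the whole geodesic joining their endpoints. The following
observation forbids this.

\begin{prop}\label{prop:unbounded}
  For every curve $\alpha$ and every Teichm\"uller geodesic
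  $(X_t)_{t\in\R}$, the function $t\mapsto\lambda(\alpha,X_t)$ is
  unbounded on $\R$.
\end{prop}

\begin{proof}
  Let $a$ and $b$ be the two infima in \eqref{eq:fill}; they are not
  both zero. Testing with the metric \eqref{eq:metric} gives
  $\lambda(\alpha,X_t)\geq\max(e^{2t}a^2,e^{-2t}b^2)$.
\end{proof}

\subsection*{Complex hyperbolic geodesics}
We need two standard facts about the ball~\cite{Gol}. Two unit-speed
geodesic rays with the same endpoint on the sphere $\partial\CH^N$
remain a bounded distance apart. Also, for distinct
$\xi,\eta\in\partial\CH^N$ there is a holomorphic isometric embedding
$\psi:\CH^1\to\CH^N$ with boundary values $\psi(1)=\xi$ and
$\psi(-1)=\eta$. Its image is the slice of the ball by the complex
affine line through $\xi$ and $\eta$.

\subsection*{Proof of Theorem~\ref{thm:balls}}
Suppose that $f$ exists. For $\xi\in\partial\CH^N$ let
$r_\xi(t)=\tanh(t)\,\xi$, $t\geq0$, be the ray from the origin to $\xi$.
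For each curve $\alpha$ put
\[
  E_\alpha=\Big\{\xi\in\partial\CH^N\ :\
  \sup_{t\geq0}\lambda\big(\alpha,f(r_\xi(t))\big)<\infty\Big\}.
\]

\medskip\noindent\textbf{Step 1.}
\emph{Every circle $\{e^{i\theta}\xi:\theta\in\R\}\subset\partial\CH^N$
meets some $E_\alpha$.}

By Theorem~\ref{thm:ekk}, the map $z\mapsto f(z\xi)$ is a Teichm\"uller
disk. By Theorem~\ref{thm:masur}, one of its radii is the ray
$(X_t)_{t\geq0}$ of a differential with a vertical cylinder. Let
$\alpha$, $c$ and $w$ be the core, circumference and width of that
cylinder. In the metric \eqref{eq:metric} it has circumference $e^{-t}c$
and width $e^tw$, so $\lambda(\alpha,X_t)\leq e^{-2t}c/w$. The endpoint
of the corresponding radius of the ball therefore lies in $E_\alpha$.

\medskip\noindent\textbf{Step 2.}
\emph{Each $E_\alpha$ contains at most one point.}

Suppose that $\xi,\eta\in E_\alpha$ are distinct. Choose $\psi$ as above
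and put $\delta(t)=\psi(\tanh t)$. For $t\geq0$, the point $\delta(t)$
stays within bounded distance of $r_\xi(t)$, and $\delta(-t)$ stays
within bounded distance of $r_\eta(t)$. Since $f$ does not increase
distances, \eqref{eq:qc} shows that $\lambda(\alpha,f(\delta(t)))$ is
bounded on all of $\R$. But $f\circ\psi$ is a Teichm\"uller disk by
Theorem~\ref{thm:ekk}, so $f\circ\delta$ is a Teichm\"uller geodesic.
This contradicts Proposition~\ref{prop:unbounded}.

\medskip\noindent\textbf{Step 3.} \emph{Counting.}

By Step 2, the set $\bigcup_\alpha E_\alpha$ is countable. By Step 1, it
projects onto $\mathbb{CP}^{N-1}$, which is uncountable for $N\geq2$.
\qed

\section{Operator norms vs Teichm\"uller norms}\label{sec:norms}

In this section we prove Theorem~\ref{thm:linear} and deduce
Theorem~\ref{thm:main}.

\subsection*{Outline of the proofs}
Say that the unit ball of $T_X\T_{g,n}$ is \emph{curved at} $v_q$ if
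there is a constant $C>0$ such that
\begin{equation}\label{eq:curved}
  \|v-v_q\|^2\leq C\big(1-\Re\langle q,v\rangle\big)
  \qquad\text{whenever }\|v\|\leq1 .
\end{equation}
We show that a linear isometry into $T_p\B$ would make the ball curved
at every $v_q$, and then exhibit a $q$ for which it is not.

\subsection*{Preliminaries on symmetric domains}
Let $\Sym_m$ be the space of real symmetric $m\times m$ matrices with
the operator norm. We use two classical facts, valid for every bounded
symmetric domain $\B$ and every $p\in\B$.
\begin{enumerate}
\item[(S1)] For some $m$ there is a norm-preserving real-linear map
  $T_p\B\to\Sym_m$.
\item[(S2)] If $\B$ has rank one, it is biholomorphic to a ball.
  Otherwise $T_p\B$ contains a linear isometric copy of $\C^2$ with the
  norm $\max(|z_1|,|z_2|)$.
\end{enumerate}
Both are read off from the Harish-Chandra realization of $\B$ centered
at $p$; see~\cite[Part I]{Wol}. This realization is the open unit ball
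of a complex norm, which by the Schwarz lemma is the Kobayashi norm at
$p$. Write $\mathfrak g=\mathfrak k\oplus\mathfrak p$ for the Cartan
decomposition of the Lie algebra of $\operatorname{Aut}(\B)$, so that
$T_p\B\cong\mathfrak p$. By Hermann's convexity theorem, the norm of
$v\in\mathfrak p$ is a fixed multiple of the operator norm of
$\operatorname{ad}v$, which is symmetric for the Cartan inner product on
$\mathfrak g$. This is (S1). By the polydisk theorem, a suitable linear
subspace meets $\B$ in a polydisk whose dimension is the rank; this
gives the second assertion of (S2).

\subsection*{Curvature of the unit ball}
The first proposition is linear algebra. It uses nothing about
$\T_{g,n}$ except Lemma~\ref{lem:convex}.

\begin{prop}\label{prop:curved}
  If there is a norm-preserving real-linear map
  $A:T_X\T_{g,n}\to\Sym_m$, then the unit ball of $T_X\T_{g,n}$ is
  curved at $v_q$ for every $q\in Q_1(X)$.
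\end{prop}

\begin{proof}
  The matrix $S=A(v_q)$ has norm one. Let $V\neq0$ be the sum of its
  eigenspaces for the eigenvalues $\pm1$. Then $S$ is an isometry of
  $V$ and has norm less than one on $V^\perp$.

  Let $e\in V$ be a unit vector. The functional
  $v\mapsto A(v)e\cdot Se$ has norm at most one and equals $1$ at $v_q$.
  By Lemma~\ref{lem:convex}(b),
  \begin{equation}\label{eq:support}
    A(v)e\cdot Se=\Re\langle q,v\rangle\qquad\text{for all }v .
  \end{equation}
  Hence, for $\|v\|\leq1$,
  \[
    |A(v-v_q)e|^2=|A(v)e-Se|^2\leq2\big(1-\Re\langle q,v\rangle\big).
  \]
  All norms on a finite-dimensional space are comparable, so
  \eqref{eq:curved} follows once we know that the linear map
  $w\mapsto A(w)|_V$ is injective.

  Suppose that $A(w)$ vanishes on $V$. Being symmetric, it preserves
  $V^\perp$. For small $\epsilon>0$ we therefore have
  $\|v_q+\epsilon w\|=\|S+\epsilon A(w)\|\leq1$. Also
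  $\Re\langle q,w\rangle=0$ by \eqref{eq:support}. Now
  Lemma~\ref{lem:convex}(a) gives $v_q+\epsilon w=v_q$, so $w=0$.
\end{proof}

\begin{prop}\label{prop:flat}
  If $\dim_\C\T_{g,n}\geq2$, then for every $X\in\T_{g,n}$ there is a
  $q\in Q_1(X)$ such that the unit ball of $T_X\T_{g,n}$ is not curved
  at $v_q$.
\end{prop}

\begin{proof}
  We first choose $\phi,q\in Q_1(X)$ with
  \begin{equation}\label{eq:diverge}
    \int_X\frac{|\phi|^2}{|q|}=\infty .
  \end{equation}
  If $n=0$, take any $\phi$ and a point $x$ where it does not vanish.
  Since $\dim Q(X)\geq3$, some $q$ vanishes to order at least two at
  $x$. If $n>0$, the differentials without poles form a proper subspace
  of $Q(X)$: its dimension is $0$, $1$ or $3g-3$ according as $g=0$,
  $g=1$ or $g\geq2$. So some $\phi$ has a pole at a puncture $x$. Since
  $\dim Q(X)\geq2$, some $q$ has no pole at $x$. In both cases
  $|\phi|^2/|q|\geq c|z|^{-2}$ with $c>0$, in a small coordinate disk
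  centered at $x$. This gives \eqref{eq:diverge}.

  Suppose that \eqref{eq:curved} holds for this $q$. Let $h$ be a
  bounded measurable real function on $X$, and take
  $v=[e^{ith}\mu_q]$ with $t\in\R$. Since
  $|\langle\phi,v-v_q\rangle|\leq\|v-v_q\|$, we get
  \[
    \Big|\int_X(e^{ith}-1)\,\frac{\phi}{q}\,|q|\Big|^2
    \leq C\int_X(1-\cos th)\,|q| .
  \]
  Divide by $t^2$ and let $t\to0$ to obtain
  \[
    \Big|\int_Xh\,\frac{\phi}{q}\,|q|\Big|^2
    \leq\frac C2\int_Xh^2\,|q| .
  \]
  Let $u$ be the real or the imaginary part of $\phi/q$. Take $h=u$
  where $|u|\leq R$, and $h=0$ elsewhere. The left side is then at least
  $(\int_Xh^2|q|)^2$, so $\int_Xh^2|q|\leq C/2$. Letting $R\to\infty$
  and adding the results for the two choices of $u$, we find
  $\int_X|\phi|^2/|q|\leq C$. This contradicts \eqref{eq:diverge}.
\end{proof}

\subsection*{Proof of Theorem~\ref{thm:linear}}
By (S1), a map as in (1) would give a norm-preserving real-linear map
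$T_X\T_{g,n}\to\Sym_m$. Propositions~\ref{prop:curved}
and~\ref{prop:flat} show that there is none.

For (2), the unit sphere of $T_p\B$ contains the segment
$\{(1,s):0\leq s\leq1\}$ by (S2), whereas the unit sphere of
$T_X\T_{g,n}$ contains no segment by Lemma~\ref{lem:convex}. \qed

\subsection*{Proof of Theorem~\ref{thm:main}}
A map $\T_{g,n}\to\B$ is excluded by applying
Theorem~\ref{thm:linear}(1) to its derivative at any point. A map
$\B\to\T_{g,n}$ is excluded by Theorem~\ref{thm:linear}(2) when $\B$ has
rank at least two. When $\B$ has rank one, it is $\CH^N$ with $N\geq2$,
and Theorem~\ref{thm:balls} applies. \qed

\begin{thebibliography}{EKK}

\bibitem[Ahl]{Ahl} L.~V. Ahlfors, \emph{Lectures on quasiconformal
mappings}, 2nd ed., Amer. Math. Soc., 2006.

\bibitem[Ant]{Ant} S.~M. Antonakoudis, \emph{Teichm\"uller spaces and
bounded symmetric domains do not mix isometrically}, Geom. Funct. Anal.
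\textbf{27} (2017), 453--465; arXiv:1510.07326.

\bibitem[EK]{EK} C.~J. Earle and I.~Kra, \emph{On isometries between
Teichm\"uller spaces}, Duke Math. J. \textbf{41} (1974), 583--591.

\bibitem[EKK]{EKK} C.~J. Earle, I.~Kra and S.~L. Krushkal,
\emph{Holomorphic motions and Teichm\"uller spaces}, Trans. Amer. Math.
Soc. \textbf{343} (1994), 927--948.

\bibitem[GL]{GL} F.~P. Gardiner and N.~Lakic, \emph{Quasiconformal
Teichm\"uller theory}, Math. Surveys Monogr. 76, Amer. Math. Soc., 2000.

\bibitem[GM]{GM} F.~P. Gardiner and H.~Masur, \emph{Extremal length
geometry of Teichm\"uller space}, Complex Variables Theory Appl.
\textbf{16} (1991), 209--237.

\bibitem[Gol]{Gol} W.~M. Goldman, \emph{Complex hyperbolic geometry},
Oxford Univ. Press, 1999.

\bibitem[Jia]{Jia} L.~Jia, \emph{Totally geodesic submanifolds of
Teichm\"uller space in complex dimension at least three}, preprint,
2026, arXiv:2609.15602.

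\bibitem[LM]{LM} Y.~Lin and V.~Markovi\'c, \emph{Carath\'eodory's metric
on Teichm\"uller spaces}, preprint, 2026, arXiv:2603.21037.

\bibitem[Mar]{Mar} V.~Markovi\'c, \emph{Carath\'eodory's metrics on
Teichm\"uller spaces and L-shaped pillowcases}, Duke Math. J.
\textbf{167} (2018), 497--535.

\bibitem[Mas]{Mas} H.~Masur, \emph{Closed trajectories for quadratic
differentials with an application to billiards}, Duke Math. J.
\textbf{53} (1986), 307--314.

\bibitem[Roy]{Roy} H.~L. Royden, \emph{Automorphisms and isometries of
Teichm\"uller space}, in: Advances in the theory of Riemann surfaces,
Ann. of Math. Stud. 66, Princeton Univ. Press, 1971, 369--383.

\bibitem[Slo]{Slo} Z.~S\l odkowski, \emph{Holomorphic motions and
polynomial hulls}, Proc. Amer. Math. Soc. \textbf{111} (1991), 347--355.

\bibitem[Stu]{Stu} J.~F. Sturm, \emph{Error bounds for linear matrix
inequalities}, SIAM J. Optim. \textbf{10} (2000), 1228--1248.

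\bibitem[Vor]{Vor} Ya.~Vorobets, \emph{Periodic geodesics on translation
surfaces}, arXiv:math/0307249.

\bibitem[Wol]{Wol} J.~A. Wolf, \emph{Fine structure of Hermitian
symmetric spaces}, in: Symmetric spaces, Marcel Dekker, 1972, 271--357.

\bibitem[Wri]{Wri} A.~Wright, \emph{Totally geodesic submanifolds of
Teichm\"uller space}, J. Differential Geom. \textbf{115} (2020),
565--575; corrected version at arXiv:1702.03249.

\end{thebibliography}

\end{document}
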